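\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\newcommand*{\ox}{\overline{x}}
\newcommand*{\oy}{\overline{y}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\Pone}{\mathbf{P}_{1}}
\newcommand*{\Ptwo}{\mathbf{P}_{2}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{\textbf{Remark}}[section]

\begin{document}
\title[On the comparability of the $1/2$-caloric capacities]{On the comparability of the $1/2$-caloric capacities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hern\'andez, Mateu \& Prat that the $1/2$-symmetric caloric capacity is comparable to the $1/2$-caloric capacity defined by positive measures, and is therefore semi-additive. Both inequalities come from one elementary lemma, applied twice. The proof uses neither Calder\'on-Zygmund theory nor equilibrium measures, and its constants are explicit.
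\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Mateu \& Prat \cite{MPr} described by means of a capacity the removable sets for bounded solutions of the $1/2$-heat equation, whose operator is $\Theta^{1/2}:=(-\Delta_x)^{1/2}+\partial_t$, with $(x,t)\in\RR^n\times\RR$. Up to a constant factor, the fundamental solutions of this operator and of its conjugate are
\begin{equation*}
P(x,t):=\frac{t}{(|x|^2+t^2)^{(n+1)/2}}\,\chi_{\{t>0\}}(x,t)\qquad\text{and}\qquad P^\ast(x,t):=P(-x,-t).
\end{equation*}
The $1/2$-caloric capacity $\gamma_{\Theta^{1/2}}(E)$ measures how large $|\langle T,1\rangle|$ can be for a distribution $T$ supported on $E$ with $\|P\ast T\|_\infty\leq1$. Allowing only positive measures gives $\gamma_{\Theta^{1/2},+}(E)$. Keeping distributions but asking also for $\|P^\ast\ast T\|_\infty\leq 1$ gives the $1/2$-symmetric caloric capacity $\widetilde{\gamma}_{\Theta^{1/2}}(E)$. Our purpose is to give a simple proof of the main result of Hern\'andez, Mateu \& Prat \cite{HMPr}:

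\begin{thm*}
Every compact set $E\subset\RR^{n+1}$ satisfies
\begin{equation*}
\widetilde{\gamma}_{\Theta^{1/2}}(E)\approx\gamma_{\Theta^{1/2},+}(E).
\end{equation*}
\end{thm*}

The two inequalities in this statement have so far been treated by different methods. For $\lesssim$ one must pass from a distribution to a positive measure. In \cite{HMPr} this is done along the lines of Tolsa \cite{To} and Volberg \cite{Vo}, with a variational problem, a Whitney decomposition, a non-homogeneous $Tb$-theorem and an induction on scales. Mart\'in-Ag\"uera \& Prat \cite{MaPr} recently found a much shorter argument, which is the closest work to ours. They build equilibrium measures of bounded open sets as limits of a discrete-time scheme, and then use duality and outer regularity to show that, when a single potential is constrained, distributions and positive measures define the same capacity. As they point out, equilibrium potentials for these operators were studied earlier by Nishio \cite{Ni}.

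For $\gtrsim$ one must pass from a bound on one potential to bounds on both potentials of the \emph{same} object. Here \cite{HMPr} and \cite{MaPr} both rely on \cite[Theorem 2.1]{HMPr}. That result is drawn from \cite{MPr} and from Hern\'andez \cite{He}, where the problem is approached through $L^2(\mu)$ estimates for the singular integral operator with kernel $P$.

We make both passages with one lemma. If $g$ is a bounded real function with compact support and $P\ast g\leq1$, we solve the linear equation
\begin{equation*}
f=g^+\,(1-P^\ast\ast f)
\end{equation*}
and find that $0\leq f\leq g^+$, that $P^\ast\ast f\leq 1$ and that $\int f\geq\frac12\int g$. Thus one application produces a nonnegative function and moves the bound from $P$ to $P^\ast$. A second application, with time reversed, restores the bound for $P$. It also keeps the bound for $P^\ast$, because now the function only decreases. It remains to apply this to mollifications of $T$ and take a weak limit. Compared with \cite{MaPr}, we do not need the equilibrium measure, the limit in the time step that produces it, or \cite[Theorem 2.1]{HMPr}. Beyond basic facts on measures and distributions, the only result we quote is that the Poisson kernels form a convolution semigroup of probability densities.

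Section \ref{sec2} fixes the definitions, Section \ref{sec3} contains the lemma, and Section \ref{sec4} deduces the theorem and the semi-additivity of $\widetilde{\gamma}_{\Theta^{1/2}}$. Section \ref{sec5}, which is not needed for the above, records that the argument works for $(-\Delta_x)^s+\partial_t$ with any $0<s\leq1$ and also recovers the equalities of \cite{MaPr}.

The tools we use are classical. The equation in Lemma \ref{lem3.1} is the Feynman-Kac equation, whose use in potential theory goes back to Kac \cite{Ka}. We solve it by a standard monotone iteration, of the kind found in Neveu \cite{Ne}. A discrete-time counterpart, with an indicator function as coefficient, is \cite[Lemma 2.5]{MaPr}. Testing a distribution against a conjugate potential is the classical device of \cite{Ve}, suggested for this problem in \cite{HMPr} and carried out in \cite{MaPr}. Decreasing a measure so as to bound a potential while keeping half of its mass is familiar from the dual form of weak $(1,1)$ inequalities \cite[Ch.~VII, Theorem 23]{Ch}. What we add is the choice of $g^+$ itself as the coefficient of the equation, and the observation that the resulting lemma, used twice, gives the whole theorem.

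\smallskip
\textit{Conventions}: Points of $\RR^{n+1}$ are written $\ox=(x,t)$, balls $B_r(\ox)$, and $\ell(Q)$ is the side length of a cube $Q$. We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $n$, and $A\approx B$ if also $B\lesssim A$. We put $g^+:=\max\{g,0\}$. All functions are Borel, and identities and inequalities between them hold at every point. Integrals with no measure displayed are Lebesgue integrals over the whole space.

\section{Basic definitions and properties}
\label{sec2}

The kernel $P$ has the following two properties.
\begin{enumerate}
\item[$\Pone$.] It is nonnegative, continuous on $\{t>0\}$ and zero on $\{t\leq0\}$. In particular, it is lower semicontinuous.
\item[$\Ptwo$.] There is a constant $\kappa>0$ such that $P(\cdot,t)=\kappa\,p_t$ for $t>0$, where the $p_t$ are probability densities on $\RR^n$ with $p_t\ast p_\tau=p_{t+\tau}$.
\end{enumerate}
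Here $p_t$ is the Poisson kernel and $\kappa=\pi^{(n+1)/2}/\Gamma(\frac{n+1}{2})$, see \cite[Ch.~III, \S 2.1]{St}. It follows that $P$ is locally integrable. Hence, by Fubini's theorem, bounded functions $f,g$ with compact support satisfy
\begin{equation}
\label{eq2.1}
\int g\,(P^\ast\ast f)=\int f\,(P\ast g).
\end{equation}

We use the capacities exactly as defined in \cite[\S 2]{HMPr}, where they include a growth condition.

\begin{defn}
\label{def2.1}
Let $E\subset\RR^{n+1}$ be compact. The class $\Sigma_n(E)$ consists of the positive measures $\mu$ supported on $E$ with $\mu(B_r(\ox))\leq r^n$ for every ball. The class $\mathcal{T}_n(E)$ consists of the distributions $T$ supported on $E$ such that $|\langle T,\varphi\rangle|\leq\ell(Q)^n$ whenever $\varphi$ is a test function supported on a cube $Q$ with $\|\nabla\varphi\|_\infty\leq\ell(Q)^{-1}$. Dropping the subscript $\Theta^{1/2}$, we set
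\begin{align*}
\gamma(E)&:=\sup\big\{|\langle T,1\rangle| : T\in\mathcal{T}_n(E),\ \|P\ast T\|_\infty\leq1\big\},\\
\gamma_+(E)&:=\sup\big\{\mu(E) : \mu\in\Sigma_n(E),\ \|P\ast\mu\|_\infty\leq1\big\}.
\end{align*}
The capacities $\widetilde{\gamma}(E)$ and $\widetilde{\gamma}_+(E)$ are obtained by adding the constraints $\|P^\ast\ast T\|_\infty\leq1$ and $\|P^\ast\ast\mu\|_\infty\leq1$, respectively. Competitors in these suprema are called \textit{admissible}. The capacity of a Borel set is the supremum of the capacities of its compact subsets.
\end{defn}

For the measures we shall construct, both growth conditions are automatic.

\begin{lem}
\label{lem2.1}
Let $C_n:=3^{n+1}(n+1)^{n/2}$. If $\mu$ is a positive measure supported on a compact set $E$ and $P\ast\mu\leq1$, then $\mu/C_n\in\Sigma_n(E)\cap\mathcal{T}_n(E)$.
\end{lem}

\begin{proof}
For $\oy\in B_r(\ox)$, the vector $(x,t+2r)-\oy$ has time coordinate at least $r$ and length at most $3r$. Therefore
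\begin{equation*}
1\geq P\ast\mu(x,t+2r)\geq 3^{-n-1}r^{-n}\mu(B_r(\ox)).
\end{equation*}
If $\varphi$ and $Q$ are as in Definition \ref{def2.1}, then $|\varphi|\leq1$ and $Q$ lies in a ball of radius $\sqrt{n+1}\,\ell(Q)$. So $|\langle\mu,\varphi\rangle|\leq\mu(Q)\leq C_n\ell(Q)^n$.
\end{proof}

\section{The construction of the densities}
\label{sec3}

We first solve, in integral form, the equation $\Theta^{1/2}u=\kappa V(1-u)$. The idea is to add a large multiple of $u$ to both sides, which makes the right-hand side increasing in $u$.

\begin{lem}
\label{lem3.1}
Let $V\geq0$ be a bounded function with compact support. Then there is $u:\RR^{n+1}\to[0,1]$ such that
\begin{equation*}
u=P\ast\big(V(1-u)\big).
\end{equation*}
This remains true with $P^\ast$ in place of $P$.
\end{lem}

\begin{proof}
Fix $M>\sup V$ and $t_0\in\RR$ with $V=0$ on $\{t\leq t_0\}$. Put $R(x,t):=e^{-\kappa Mt}P(x,t)$. By $\Ptwo$ we have $\int R=1/M$ and, for $t>0$,
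\begin{equation*}
M\,P\ast R(x,t)=M\kappa^2\int_0^t e^{-\kappa M\tau}\,(p_{t-\tau}\ast p_\tau)(x)\dd\tau=\big(1-e^{-\kappa Mt}\big)P(x,t).
\end{equation*}
Since $P$, $R$ and $P\ast R$ vanish for $t\leq 0$, this says that
\begin{equation}
\label{eq3.1}
P=R+M\,P\ast R.
\end{equation}
Define $u_0:=0$ and
\begin{equation*}
u_{k+1}:=R\ast\big(V+(M-V)u_k\big).
\end{equation*}
As $0\leq V\leq M$ and $\int R=1/M$, induction shows that $0\leq u_k\leq u_{k+1}\leq1$ and that $u_k=0$ on $\{t\leq t_0\}$. Let $u:=\lim_k u_k$ and $f:=V(1-u)$. By monotone convergence, $u=R\ast(f+Mu)$. Convolving \eqref{eq3.1} with the nonnegative function $f+Mu$ and using Tonelli's theorem, we obtain
\begin{equation*}
P\ast f+M\,P\ast u=u+M\,P\ast u.
\end{equation*}
Now $P\ast u(x,t)\leq\kappa\,(t-t_0)^+$ is finite, so $P\ast f=u$. For $P^\ast$, apply this result to $V(-\ox)$ and take $u(-\ox)$.
\end{proof}

The next lemma is the key step.

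\begin{lem}
\label{lem3.2}
Let $g$ be a bounded real function with compact support such that $P\ast g\leq1$, and let $\lambda>0$. Then there is a function $f$ with
\begin{equation*}
0\leq f\leq\lambda g^+,\qquad P^\ast\ast f\leq1,\qquad \int f\geq\frac{\lambda}{\lambda+1}\int g.
\end{equation*}
This remains true with $P$ and $P^\ast$ interchanged.
\end{lem}

\begin{proof}
Let $u$ be given by Lemma \ref{lem3.1} for $P^\ast$ and $V:=\lambda g^+$, and set $f:=\lambda g^+(1-u)$. Then $0\leq f\leq\lambda g^+$ and $P^\ast\ast f=u\leq1$. By \eqref{eq2.1},
\begin{equation*}
\int g=\int g\,(1-u)+\int g\,(P^\ast\ast f)\leq\int g^+(1-u)+\int f\,(P\ast g)\leq\Big(\frac1\lambda+1\Big)\int f.
\end{equation*}
The argument is symmetric in the two kernels.
\end{proof}

\section{Comparability and semi-additivity in \texorpdfstring{$\RR^{n+1}$}{R\^{}(n+1)}}
\label{sec4}

\begin{thm}
\label{thm4.1}
Let $T$ be a distribution supported on a compact set $E\subset\RR^{n+1}$ with $\|P\ast T\|_\infty\leq1$. Then there is a positive measure $\mu$ supported on $E$ such that
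\begin{equation*}
P\ast\mu\leq1,\qquad P^\ast\ast\mu\leq1,\qquad\mu(E)=\tfrac12|\langle T,1\rangle|.
\end{equation*}
\end{thm}

\begin{proof}
Let $m:=|\langle T,1\rangle|$. If $m=0$, take $\mu=0$. Otherwise, after multiplying $T$ by a constant of modulus one and taking its real part, we may assume that $T$ is real and $\langle T,1\rangle=m>0$.

For $k\geq1$, let $\psi_k\geq0$ be a test function supported on $B_{1/k}(0)$ with $\int\psi_k=1$. The smooth function $g_k:=T\ast\psi_k$ is supported on $E_k:=\{\ox:\operatorname{dist}(\ox,E)\leq1/k\}$ and satisfies
\begin{equation*}
\int g_k=m,\qquad P\ast g_k=(P\ast T)\ast\psi_k\leq1.
\end{equation*}
Apply Lemma \ref{lem3.2} to $g_k$ with $\lambda=k$, and call the resulting function $f_k$. Then apply it to $f_k$ with $\lambda=1$ and the kernels interchanged, and call the result $h_k$. Thus
\begin{align*}
&0\leq f_k\leq k\,g_k^+, &&P^\ast\ast f_k\leq1, &&\int f_k\geq\frac{km}{k+1},\\
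&0\leq h_k\leq f_k, &&P\ast h_k\leq1, &&\int h_k\geq\frac{km}{2(k+1)}.
\end{align*}
Since $P^\ast\geq0$, we also have $P^\ast\ast h_k\leq P^\ast\ast f_k\leq1$. Multiplying $h_k$ by a constant in $(0,1]$, we may assume that $\int h_k=\frac{km}{2(k+1)}$.

The measures $h_k\dd\ox$ have bounded mass and are supported on the decreasing compact sets $E_k$. Hence a subsequence converges weakly to a positive measure $\mu$ of mass $m/2$ supported on $\bigcap_kE_k=E$. For each $\ox$, the function $P(\ox-\cdot)$ is nonnegative and lower semicontinuous, so along this subsequence
\begin{equation*}
P\ast\mu(\ox)\leq\liminf_{k}P\ast h_k(\ox)\leq1.
\end{equation*}
In the same way, $P^\ast\ast\mu\leq1$.
\end{proof}

The theorem stated in the introduction is contained in the following one.

\begin{thm}
\label{thm4.2}
Every compact set $E\subset\RR^{n+1}$ satisfies
\begin{equation*}
\widetilde{\gamma}(E)\approx\gamma_+(E)\approx\widetilde{\gamma}_+(E)\approx\gamma(E).
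\end{equation*}
More precisely, each of these quantities is at most $2C_n$ times any other.
\end{thm}

\begin{proof}
Let $T$ be a distribution or a measure that is admissible for one of the four capacities. Then Theorem \ref{thm4.1} applies to $T$ and provides a measure $\mu$. By Lemma \ref{lem2.1}, $\mu/C_n$ is admissible for all four capacities, and its mass is $|\langle T,1\rangle|/(2C_n)$.
\end{proof}

We also recover the semi-additivity of $\widetilde{\gamma}$ \cite[Theorem 6.7]{HMPr}.

\begin{thm}
\label{thm4.3}
For any Borel sets $E_1,E_2,\ldots\subset\RR^{n+1}$,
\begin{equation*}
\widetilde{\gamma}\bigg(\bigcup_{j=1}^\infty E_j\bigg)\leq2C_n\sum_{j=1}^\infty\widetilde{\gamma}(E_j).
\end{equation*}
\end{thm}

\begin{proof}
Let $E\subset\bigcup_jE_j$ be compact, let $T$ be admissible for $\widetilde{\gamma}(E)$ and take $\mu$ from Theorem \ref{thm4.1}. If $F\subset E_j$ is compact, both potentials of $\mu|_F$ are at most $1$, so $\mu(F)\leq C_n\widetilde{\gamma}(F)$ by Lemma \ref{lem2.1}. Inner regularity of $\mu$ gives $\mu(E_j)\leq C_n\widetilde{\gamma}(E_j)$. Therefore
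\begin{equation*}
|\langle T,1\rangle|=2\mu(E)\leq2\sum_j\mu(E_j)\leq2C_n\sum_j\widetilde{\gamma}(E_j),
\end{equation*}
and we take the supremum over $T$ and $E$.
\end{proof}

\section{Further results. Other fractional heat operators}
\label{sec5}

Let $0<s\leq1$ and let $P_s$ be the fundamental solution of $(-\Delta_x)^s+\partial_t$, which vanishes for $t\leq0$ and has spatial Fourier transform $e^{-t|\xi|^{2s}}$ for $t>0$. It is classical that $P_s$ satisfies $\Pone$ and $\Ptwo$ with $\kappa=1$ (see for instance \cite[Lemma 2.2]{MaPr}). Define $\gamma_s,\gamma_{s,+},\widetilde{\gamma}_s$ and $\widetilde{\gamma}_{s,+}$ as in Definition \ref{def2.1}, with $P_s$ in place of $P$ and, following \cite{MaPr}, with no growth condition. Let $\overline{\gamma}_s$ and $\overline{\gamma}_{s,+}$ be the analogues of $\gamma_s$ and $\gamma_{s,+}$ for the kernel $P_s^\ast$.

The equalities below are \cite[Theorem 1.1]{MaPr}. We have not found the first inequality in the literature, and we do not know whether its constant is optimal.

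\begin{thm}
\label{thm5.1}
For $0<s\leq1$ and every compact set $E\subset\RR^{n+1}$,
\begin{equation*}
\tfrac12\gamma_s(E)\leq\widetilde{\gamma}_{s,+}(E)\leq\widetilde{\gamma}_s(E)\leq\gamma_s(E)=\gamma_{s,+}(E)=\overline{\gamma}_s(E)=\overline{\gamma}_{s,+}(E).
\end{equation*}
\end{thm}

\begin{proof}
Section \ref{sec3} and Theorem \ref{thm4.1} use only $\Pone$ and $\Ptwo$, so they hold for $P_s$. This gives the first inequality, and the next two follow from the definitions. In the proof of Theorem \ref{thm4.1}, we may instead normalize $f_k$ to have integral $km/(k+1)$ and take a weak limit of $f_k\dd\ox$. We get a positive measure $\nu$ on $E$ of mass $m$ with $P_s^\ast\ast\nu\leq1$, and so $\gamma_s(E)\leq\overline{\gamma}_{s,+}(E)$. Interchanging the kernels gives $\overline{\gamma}_s(E)\leq\gamma_{s,+}(E)$. Hence
\begin{equation*}
\gamma_s(E)\leq\overline{\gamma}_{s,+}(E)\leq\overline{\gamma}_s(E)\leq\gamma_{s,+}(E)\leq\gamma_s(E).\qedhere
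\end{equation*}
\end{proof}

\end{document}
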